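# Tight Hong-Ou-Mandel bounds on light source side channels in QKD

Claude

*Autonomous unpublished manuscript*

The Hong-Ou-Mandel visibility $V$ of a BB84 transmitter limits what its non-operational degrees of freedom can leak, but the known security bounds and the known attacks are far apart. We nearly close this gap for arbitrary mixed modes. For a key drawn from both bases, we bound Eve's uncertainty at any error rate and give an attack that almost saturates the bound. On a noiseless channel, a change of sifting yields a key whenever the transmittance exceeds $(1-\sqrt{4V-1})/2$, whereas no processing can guarantee one below $1-\sqrt{2V}$. For $V=0.487$ these limits differ by 0.03 dB and lie 5.3 dB beyond the reach of any single-basis analysis. We also prove that recording detection times in the interference test certifies timing jitter as harmless, which overcomes the limit set by the visibility alone.

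## Introduction

A quantum key distribution (QKD) transmitter should emit pulses that differ only in the degree of freedom used for encoding. Real pulses also differ in spectrum, timing and spatial profile, especially when each state has its own laser [1]. Duplinskiy and Sych [2] proposed to bound all these differences at once by Hong-Ou-Mandel (HOM) interference [3] of phase-randomized weak coherent pulses (PRWCPs). They converted the visibility of pure modes into a basis imbalance and applied the quantum coin argument [4].

Later work left three questions open. The first is how tight this estimate is. Babukhin, Kronberg and Sych constructed explicit attacks that stay far from the lower bound [5, 6], and Ref. [6] suggested that a matching attack would have to be adaptive.

The second is whether the quantum coin can be beaten. It has been extended to general encoding flaws and finite decoy-state keys [7, 8], and numerical optimization indicates that it is essentially optimal for BB84 with one key basis [9, 10]. Its key nevertheless vanishes before unambiguous state discrimination becomes possible.

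The third concerns jitter, which lowers the visibility even if all four states have the same mode distribution. Ref. [2] asked whether post-selection on detection times may be used to discount it. Tajima, Tomita and Okamoto [11] recently tested a transmitter by checking that its visibilities are equal, although low. Plain two-photon visibilities, however, do not separate mixedness from distinguishability [12].

Here we address all three questions. We borrow three ideas from other settings. Eve's inability to attack two key bases optimally at once is used in device-independent QKD [13]. SARG04 sifting was designed against photon-number splitting [14]. Time-resolved interference is an established diagnostic of jitter [15]. Our contribution is the side-channel bounds and the matching attacks.

Section 1 defines the source and the test. Section 2 turns the test data into a basis imbalance, and Sec. 3 turns the imbalance into key rates. Section 4 compares the results with earlier ones. The proofs are in the Appendices.

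## 1. Hong-Ou-Mandel interference of fluctuating pulses

For setting $k\in\{0,1,2,3\}$ Alice emits a PRWCP with polarization
$$|k\rangle=\cos\tfrac{k\pi}{4}|H\rangle+\sin\tfrac{k\pi}{4}|V\rangle .$$
The settings $z\in\{0,2\}$ form the Z basis and $x\in\{1,3\}$ form the X basis. All other degrees of freedom are described by a mode $|\chi\rangle$ in a space of any dimension. It is drawn independently for each pulse from an arbitrary distribution that depends on $k$. The single-photon component is therefore $|k\rangle\langle k|\otimes\rho_k$, where $\rho_k$ is the average of $|\chi\rangle\langle\chi|$.

We assume that the intensity is independent of $k$ and $\chi$, and that Eve learns about $\chi$ only from the emitted light. As in Ref. [2], signal and decoy pulses differ only in intensity.

In the test, two pulses meet on a balanced beamsplitter followed by two identical detectors with mode-independent efficiency. A detector may also return a reading $a$, such as a time or a frequency. The reading is described by a POVM $\{M_a\}$ on the mode space, which need not be known.

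Consider pulses of detected intensity $\nu\ll1$, with modes $\chi,\chi'$, relative phase $\vartheta$ and matched polarizations. The probabilities of reading $a$ at the two outputs are
$$\tfrac{\nu}{2}\left(\langle\chi|M_a|\chi\rangle+\langle\chi'|M_a|\chi'\rangle\pm2\,\mathrm{Re}\,e^{i\vartheta}\langle\chi|M_a|\chi'\rangle\right).$$
For crossed polarizations the last term is absent. Let $N^\parallel$ and $N^\perp$ be the coincidence rates in the two cases. Multiplying the output probabilities and averaging over $\vartheta,\chi,\chi'$ gives, in the weak-pulse limit,
$$W_{kl}(a,b):=2\,\frac{N^\perp(a,b)-N^\parallel(a,b)}{\sum_{a',b'}N^\perp(a',b')}=\mathrm{Re}\,\mathrm{Tr}(\rho_kM_a\rho_lM_b).\tag{1}$$
Summing over the readings recovers the usual visibility, $2V_{kl}=\mathrm{Tr}(\rho_k\rho_l)$.

## 2. Side-channel information and basis imbalance

Handing Eve a purification $|\lambda_k\rangle$ of $\rho_k$ can only help her. With $|\psi_k\rangle=|k\rangle|\lambda_k\rangle$, Alice's preparation is equivalent to measuring a qubit $A$ in one of the states
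$$|\Phi_Z\rangle=\tfrac1{\sqrt2}\sum_z|z\rangle_A|\psi_z\rangle,\qquad|\Phi_X\rangle=\tfrac1{\sqrt2}\sum_x|x\rangle_A|\psi_x\rangle .$$
We say that the source has imbalance at most $\kappa$ if some choice of purifications gives
$$\tfrac12\|\Phi_Z-\Phi_X\|^2=1-\tfrac14\sum_{z,x}\mathrm{Re}\langle\lambda_z|\lambda_x\rangle\le\kappa .\tag{2}$$
This is twice the coin parameter $\Delta$, and for pure modes the expression appears in Ref. [6]. The difficulty is that interference gives neither the phases of the overlaps nor four purifications that are simultaneously close.

Define
$$g(\gamma)=\frac{1-\sqrt{2\gamma-1}}2,\qquad\kappa_+=g(2V),\qquad\kappa_-=1-\sqrt{2V}.\tag{3}$$
The ratio $\kappa_+/\kappa_-$ tends to 1 as $V\to1/2$.

**Result 1 (visibility only).** If the four cross-basis visibilities satisfy $V_{zx}\ge V\ge0.44$, the imbalance is at most $\kappa_+$.

The proof is in Appendix A. Result 4 below shows that $\kappa_+$ cannot be lowered.

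To discount jitter, Alice also interferes pulses of the same setting. Suppose that for all $k,z,x$
$$2V_{kk}\ge\gamma_s>\tfrac12,\qquad V_{zz}+V_{xx}-2V_{zx}\le D.\tag{4}$$
Jitter appears as a correlation between the two readings in $W_{kk}$. To quantify it, Alice chooses real weights $|f_a|\le B$ and verifies, for every $k$, that
$$\sum_{a,b}f_a^2W_{kk}\le1,\qquad\Big|\sum_{a,b}f_aW_{kk}\Big|\le m,\qquad\sum_{a,b}f_af_bW_{kk}\ge J.\tag{5}$$

**Result 2 (resolved test).** Assume (4) and (5) with $D\le0.12(2\gamma_s-1)$. Put
$$t=g(\gamma_s),\qquad\omega=g\Big(1-\frac{D}{2\gamma_s-1}\Big),\qquad q=\frac{1-t}2\left[J-B^2t^2-\frac{(m+Bt^2)^2}{(1-t)^2}\right].$$
If $q\ge0$, the imbalance is at most
$$\omega+\left(\sqrt{2(t-q)}+B\sqrt{q\omega}\right)^2.\tag{6}$$

Here $t$ bounds the impurity of the modes, $q$ is the part of it certified as harmless, and $\omega$ accounts for the mismatch between lasers. Expression (6) is at most $4(t-q)+(1+2B^2q)\omega$, so experimental uncertainties enter linearly.

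Post-selection can be justified as well. Let $M_1,\dots,M_d$ be projectors onto disjoint time bins, and put $\bar\rho=\frac14\sum_k\rho_k$ and $I_a=\mathrm{Tr}(M_a\bar\rho)$. The post-selected single-photon visibility in bin $a$ is $\gamma_a=\sum_{k,l}W_{kl}(a,a)/(16I_a^2)$.

**Result 3 (post-selection).** If all $\gamma_a>1/2$ and the second condition in (4) holds, the imbalance is at most
$$1-\sum_{a=1}^dI_a\,[1-g(\gamma_a)]+\sqrt{dD}.\tag{7}$$

This bound places no condition on the size of the raw visibility. Results 2 and 3 are proved in Appendix B.

## 3. Key generation rate

Both parties choose their bases uniformly. Bob's receiver obeys the usual squashing model [16]: it either reports no detection, independently of his basis, or measures a qubit. All loss is attributed to Eve.

We use the standard asymptotic reduction. For independent, identically prepared pulses, the Devetak–Winter rate [17], minimized over collective attacks compatible with the data, is achievable against general attacks [18]. We count only the entropy of single-photon pulses.

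Let $Y$ be their yield and $e\le1/2$ their error rate, both pooled over the two bases. Let $H$ be the entropy of Alice's sifted single-photon bit conditioned on Eve's system and the announced basis. Then
$$K\ge\tfrac12\,p_1YH-L,\tag{8}$$
where $p_1$ is the single-photon probability of a signal pulse and $L$ is the error-correction leakage per pulse. If the decoy data only confine the single-photon parameters to a region, this rate and (12) are minimized over it.

Write $h$ for the binary entropy and $\bar h(y)=h(\min\{y,\frac12\})$. Define
$$\mathcal H(e,\delta)=\min_{0\le u\le e}\left[1-e\,h\Big(\frac ue\Big)-(1-e)\,\bar h\Big(\frac{(\sqrt u+\sqrt\delta)^2}{1-e}\Big)\right],\tag{9}$$
with $\mathcal H(0,\delta)=1-\bar h(\delta)$.

**Result 4 (key from both bases).** For a source with imbalance at most $\kappa$, and with $\delta=\kappa/Y$,
$$H\ge\mathcal H(e,\delta)\ge1-\bar h\big((\sqrt e+\sqrt\delta)^2\big).\tag{10}$$
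The infimum $H^*$ over all sources satisfying the hypothesis of Result 1, and all attacks producing $Y$ and $e$, obeys
$$\mathcal H(e,\kappa_+/Y)\le H^*\le\mathcal H(e,\kappa_-/Y).\tag{11}$$
For $e=0$ the left inequality is an equality.

The quantum coin gives the phase error rate $\sin^2[\arcsin\sqrt e+\arccos(1-\delta)]\approx(\sqrt e+\sqrt{2\delta})^2$. Equation (10) thus effectively halves the imbalance. It requires the bits of both bases to be hashed together, since Eve may concentrate her attack on either one.

The same hardware reaches further with SARG04 sifting [14]. Alice announces one of the two pairs $\{k,k+1\}$ (mod 4) containing her setting, chosen at random. Bob keeps the round if his outcome is orthogonal to one member of the pair. A vanishing fraction of rounds is disclosed to estimate $Y$ and $e$. Let $C$ be the probability that a single-photon round is kept.

**Result 5 (loss threshold).** With this sifting,
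$$K\ge p_1C\left[1-\bar h\left(\frac{Y(6e+4\sqrt{e\delta}+\delta)}{8C}\right)\right]-L.\tag{12}$$
Conversely, there is a source with $V_{kl}=V$ for all $k\ne l$ such that, on a channel of total transmittance $\eta$:

1. If $\eta\le\kappa_-$, no processing of the data yields a key, whatever intensities are used.
2. If the channel is noiseless and $\eta\le(2+\sqrt2)\kappa_-$, Eve can learn every single-photon bit of a basis of her choice without changing the statistics.

For a depolarizing channel $C=Y(1+2e)/4$, and at $\delta=0$ Eq. (12) reduces to the bound of Tamaki and Lo [19]. Results 4 and 5 are proved in Appendices C and D.

## 4. Applications and discussion

On a noiseless channel with exact decoy estimation, $Y=\eta$, $C=\eta/4$ and $e=L=0$. The rate (8) is then positive for $\eta>2\kappa_+$, and the rate (12) is positive for $\eta>\kappa_+$. The lowest transmittance $\eta^*$ at which the visibility alone can certify a key therefore satisfies
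$$1-\sqrt{2V}\le\eta^*\le\frac{1-\sqrt{4V-1}}2.\tag{13}$$

The table lists the tolerable total loss in dB. All numbers in this section are evaluations of closed formulas.

| $V$ | Method of [2] | Ceiling for one key basis | Both bases, Eq. (10) | SARG04, Eq. (12) | Ceiling for any processing |
|---|---|---|---|---|---|
| 0.470 | 2.3 | 9.8 | 12.1 | 15.09 | 15.16 |
| 0.487 | 5.9 | 13.5 | 15.8 | 18.80 | 18.83 |
| 0.499 | 17.0 | 24.7 | 27.0 | 30.00 | 30.00 |

The one-basis ceiling comes from an attack. It therefore limits every analysis that treats a key basis on its own, analytical or numerical, when only the visibility is known.

The column for Ref. [2] includes one correction. That work uses the root fidelity $\exp[\mu(\sqrt{2V}-1)]$ of whole pulses of intensity $\mu$, but divides the imbalance by the single-photon yield. For small $\mu$ this would give a key at any loss, contrary to Result 5. We have used the single-photon value $\sqrt{2V}$ instead. The need to exclude the vacuum is also noted in Ref. [11].

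The advantage survives noise. At $e=1\%$ and $\delta=0.1$, the coin certifies 0.15 bits of entropy per sifted photon and Eq. (10) certifies 0.33. For a single-photon source with this error rate and ideal error correction, the tolerable $\delta$ is about 0.13 for the coin, 0.23 for Eq. (10) and 0.30 for Eq. (12). At low loss a biased basis choice remains preferable because of its sifting factor, and Results 1–3 can then be used in the coin bound.

The lower bounds (10) and (12) use only $\|\Phi_Z-\Phi_X\|^2\le2\kappa$. They therefore also cover the model of Refs. [7, 9, 10] with ideal reference states. If each emitted state has fidelity at least $1-\epsilon$ with its BB84 state, then $\Phi_Z$ and $\Phi_X$ can be chosen with overlap at least $\sqrt{1-\epsilon}$ with a common vector, so $\kappa=2\epsilon$ is valid.

Equality of the visibilities does not remove the limit (13). Appendix D gives a source that is broken at $\eta=\kappa_-$ although all its visibilities, including $V_{kk}$, are arbitrarily close to $V$.

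Time resolution does remove the limit. Consider identical lasers emitting Gaussian pulses, possibly linearly chirped, with Gaussian timing jitter, and take ideal time resolution. If $\gamma=2V$ and $\sigma$ is the rms width of the mean intensity, then
$$W_{kk}(a,b)\propto\exp\left[-\frac{(a+b)^2}{4\sigma^2}-\frac{(a-b)^2}{4\sigma^2\gamma^2}\right].$$
This Gaussian has total weight $\gamma$ and correlation coefficient $r=(1-\gamma^2)/(1+\gamma^2)$.

Let $f_a$ be proportional to the standardized reading clipped at $\pm\ell$. Write $c_2$ for the second moment of the clipped standard normal variable, and put $c_1=\mathrm{erf}(\ell/\sqrt2)$. All terms in the Hermite expansion of the correlation are nonnegative. Keeping only the first shows that (5) holds with
$$m=0,\qquad B^2=\frac{\ell^2}{\gamma c_2},\qquad J=\frac{rc_1^2}{c_2}.$$

For $V=0.487$ and $\ell=2$ we have $B^2<4.47$ and $J>0.02606$, so Eq. (6) gives an imbalance below $0.0014$. The tolerable loss rises from 18.8 dB to 28.5 dB, a gain of about 48 km at 0.2 dB/km. With $D=10^{-3}$ instead of zero, the imbalance is still below $0.0024$.

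For $D=0$ and $t\to0$, the choice $\ell^2=2\ln(1/t)$ gives $c_1\ge1-t$ and $J\ge2t(1-t)^3$. The threshold transmittance then falls from order $t$ to $O(t^2\ln(1/t))$.

For the same source, the bound (7) tends to zero at any fixed $V$ as the bins shrink and cover the pulse. Post-selected visibility is thus a valid certificate when $D$ is also measured, whether the jitter is classical or quantum. Because of the term $\sqrt{dD}$, it demands much higher precision than Eq. (6).

## Conclusion

We have determined the key-generating power of a given HOM visibility up to the small difference between $\kappa_+$ and $\kappa_-$. This holds for the single-photon entropy of symmetric BB84 at every error rate, and for the noiseless loss threshold under arbitrary processing. We have also shown that a time-resolved test certifies security beyond that threshold.

The results are asymptotic, assume independent pulses, and cover only light that the test detectors register. We do not claim that Eq. (12) is tight in the presence of noise. Mode mismatch between signal and decoy pulses remains to be included.

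## Appendix A: Imbalance from visibility

We use the following fact repeatedly.

(F) If nonnegative numbers have sum at most 1 and sum of squares at least $\gamma>1/2$, the largest of them, $l$, is at least $1-g(\gamma)$.

Indeed, $l\ge\gamma>1/2$ and $l^2+(1-l)^2\ge\gamma$.

**Construction.** Put $\gamma=2V\ge0.88$. Let $\phi_k$ range over the compact set $\{\sqrt{\rho_k}\,y:\|y\|\le1\}$, so that $\tau_k=\rho_k-|\phi_k\rangle\langle\phi_k|\ge0$. Write
$$\phi_z=m_Z+\epsilon_zd_Z,\qquad\phi_x=m_X+\epsilon_xd_X,$$
where $\epsilon_0=\epsilon_1=1$ and $\epsilon_2=\epsilon_3=-1$. Choose the four vectors to maximize $s=\mathrm{Re}\langle m_Z|m_X\rangle$.

Let $\lambda_k$ be $\phi_k\otimes|0\rangle$ plus a purification of $\tau_k$ in an ancilla subspace reserved for $k$. Then (2) holds with $\kappa=1-s$. It suffices to prove $\kappa\le1/8$ and $\gamma\le s^2+\kappa^2$, which together give $\kappa\le g(\gamma)$.

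**Rough bound.** Let $\rho_Z$ and $\rho_X$ be the averages of $\rho_k$ within each basis. The choices $\phi_z=\rho_zy$ and $\phi_x=\rho_xy'$, with unit vectors $y,y'$, show that
$$s\ge\|\rho_Z\rho_X\|_\infty\ge\|\sqrt{\rho_Z}\sqrt{\rho_X}\|_\infty^2 .$$
The singular values of $\sqrt{\rho_Z}\sqrt{\rho_X}$ satisfy the hypotheses of (F). Hence $s\ge(1-g(0.88))^2>7/8$.

**Optimality conditions.** At the maximum, $\langle m_X|\phi_z\rangle=\langle m_X|\rho_z|m_X\rangle^{1/2}$. This number is real, and $\tau_zm_X=0$. Likewise $\langle m_Z|\phi_x\rangle$ is real and $\tau_xm_Z=0$.

Consequently $P=\langle d_Z|m_X\rangle$ and $Q=\langle m_Z|d_X\rangle$ are real. Since $s\pm P\le1$ and $s\pm Q\le1$, both have modulus at most $\kappa$. With $R=\mathrm{Re}\langle d_Z|d_X\rangle$,
$$|\langle\phi_z|\phi_x\rangle|^2\le(s+\epsilon_zP+\epsilon_xQ+\epsilon_z\epsilon_xR)^2+\|d_Z\|^2\|d_X\|^2-R^2 .$$
The remaining terms of $\mathrm{Tr}\rho_z\rho_x$ are $\langle d_X|\tau_z|d_X\rangle+\langle d_Z|\tau_x|d_Z\rangle+\mathrm{Tr}\,\tau_z\tau_x$. Bounding each by a product of traces gives
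$$\gamma\le(s+\epsilon_zP+\epsilon_xQ+\epsilon_z\epsilon_xR)^2-R^2+\alpha_z\beta_x,\tag{14}$$
where $\alpha_z=\mathrm{Tr}\,\tau_z+\|d_Z\|^2$ and $\beta_x=\mathrm{Tr}\,\tau_x+\|d_X\|^2$.

The averages of these quantities are $\alpha=1-\|m_Z\|^2$ and $\beta=1-\|m_X\|^2$. Moreover $\alpha_z=\alpha-2\epsilon_zT$, where $T=\mathrm{Re}\langle m_Z|d_Z\rangle$. Average (14) over $x$ and choose the $z$ that gives the smaller right side. With $S=\kappa^2-\alpha\beta$, the result is
$$\gamma-s^2-\kappa^2\le P^2+Q^2-S-2\,|sP+QR-T\beta|.\tag{15}$$

**The right side of (15) is not positive.** Put $w=m_Z-m_X$. Direct expansion gives
$$S=\alpha\|w\|^2+(\mathrm{Re}\langle m_Z|w\rangle)^2\ge\|d_Z\|^2\|w\|^2\ge(T-P)^2 .$$
In particular $|R|\le\sqrt{\alpha\beta}\le\kappa$. Also $\beta\le1-s^2\le2\kappa$.

By the symmetry between the bases, we may assume $|Q|\le|P|$. If $P^2+Q^2\le S$, we are done. Otherwise $S<2P^2$, so $|T|\le(1+\sqrt2)|P|$. Since $\kappa\le1/8$,
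$$2\,|sP+QR-T\beta|\ge2|P|\,[1-(4+2\sqrt2)\kappa]\ge2\kappa|P|\ge P^2+Q^2 .$$
This proves Result 1.

## Appendix B: Imbalance from resolved interference

**Principal modes.** By (F), $\rho_k$ has an eigenvector $u_k$ with eigenvalue $l_k\ge1-t$, and its other eigenvalues sum to at most $t$. Condition (4) says that $\|\rho_z-\rho_x\|_2^2\le2D$.

In the two eigenbases, $\|\rho_z-\rho_x\|_2^2$ is the sum of squared eigenvalue differences weighted by squared overlaps. Keeping only the terms that pair a principal eigenvector with a non-principal one gives
$$2D\ge2(1-2t)^2\left(1-|\langle u_z|u_x\rangle|^2\right).$$
Since $(1-2t)^2=2\gamma_s-1$, Result 1 applies to the pure states $u_k$. It supplies unit ancilla vectors $r_k$ such that $\theta_{zx}=\|u_z\otimes r_z-u_x\otimes r_x\|$ has mean square at most $2\omega$.

**The remainder.** Fix $k$ and drop the index. Put $F=\sum_af_aM_a$, so that $\|F\|\le B$ and $F^2\le\sum_af_a^2M_a$. By (1) and (5),
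$$\mathrm{Tr}\rho^2F^2\le1,\qquad|\mathrm{Tr}\rho^2F|\le m,\qquad\mathrm{Tr}\rho F\rho F\ge J.$$
Let $\phi=\sqrt{1-t}\,u$ and $\tau=\rho-|\phi\rangle\langle\phi|\ge0$, so that $\mathrm{Tr}\,\tau=t$. The first two inequalities give $l^2\|Fu\|^2\le1$ and $l^2|\langle u|F|u\rangle|\le m+Bt^2$. Hence
$$\|F\phi\|^2\le\frac1{1-t},\qquad|\langle\phi|F|\phi\rangle|\le\frac{m+Bt^2}{1-t}.$$
Now expand
$$\mathrm{Tr}\rho F\rho F=\langle\phi|F|\phi\rangle^2+2\langle F\phi|\tau|F\phi\rangle+\mathrm{Tr}\,\tau F\tau F .$$
The last term is at most $B^2t^2$, so $\langle F\phi|\tau|F\phi\rangle\ge q/(1-t)$.

By Uhlmann's theorem [20], $\tau$ has a purification $\xi$ whose overlap with $F\phi\otimes|1\rangle$ equals $\langle F\phi|\tau|F\phi\rangle^{1/2}$. We take its ancilla support orthogonal to $|0\rangle$. With $c=\sqrt{q(1-t)}$,
$$\|\xi-cF\phi\otimes|1\rangle\|^2\le t-2q+q=t-q.\tag{16}$$

**Combining the two.** The vector $\lambda_k=(\phi_k\otimes|0\rangle+\xi_k)\otimes r_k$ purifies $\rho_k$. The operator $cF$ is the same for every $k$, so (16) and the triangle inequality give
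$$\|\lambda_z-\lambda_x\|^2\le\theta_{zx}^2+\left(2\sqrt{t-q}+B\sqrt q\,\theta_{zx}\right)^2 .$$
The left side of (2) is half the mean of $\|\lambda_z-\lambda_x\|^2$. Minkowski's inequality now yields (6).

**Post-selection.** The state $M_a\bar\rho M_a/I_a$ has purity $\gamma_a$. Let $\Pi$ project onto the principal eigenvectors of these $d$ states, which are mutually orthogonal. By (F), $\mathrm{Tr}\,\Pi\bar\rho\ge\sum_aI_a[1-g(\gamma_a)]$.

Put $X=\rho_z-\rho_x$ and $\Pi'=1-\Pi$. The operator $X-\Pi'X\Pi'$ has rank at most $2d$ and Hilbert–Schmidt norm at most $\sqrt{2D}$. Therefore
$$\|X\|_1\le2\sqrt{dD}+\mathrm{Tr}\,\Pi'(\rho_z+\rho_x).$$
For the canonical purifications, the Powers–Størmer inequality [21] gives
$$\|\lambda_z-\lambda_x\|^2=\|\sqrt{\rho_z}-\sqrt{\rho_x}\|_2^2\le\|X\|_1 .$$
Averaging over $z$ and $x$ proves (7).

## Appendix C: Entropy estimation

Use the Bell basis
$$\mathsf B_{I,Z}=\frac{|00\rangle\pm|22\rangle}{\sqrt2},\qquad\mathsf B_{X,Y}=\frac{|02\rangle\pm|20\rangle}{\sqrt2}.$$
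If Eve purifies a two-qubit state, her uncertainty about Alice's Z bit equals the relative entropy between that state and its version dephased in Alice's Z basis [22]. Apply a Bell measurement to both arguments. For a subnormalized state with Bell weights $p=(p_I,p_X,p_Y,p_Z)$, the trace times this uncertainty is then at least
$$G(p)=(p_I+p_Z)\Big[1-h\Big(\frac{p_Z}{p_I+p_Z}\Big)\Big]+(p_X+p_Y)\Big[1-h\Big(\frac{p_Y}{p_X+p_Y}\Big)\Big].$$
Equality holds for Bell-diagonal states. The function $G$ is convex, being a relative entropy of linear functions of $p$. With $|p|=\sum_\sigma p_\sigma$, concavity of $h$ gives
$$G(p)\ge|p|\,\Big[1-h\Big(\frac{p_Z+p_Y}{|p|}\Big)\Big].\tag{17}$$

**Both bases.** Eve's isometry, followed by projection onto detection, is a contraction. It maps $\Phi_Z$ to $\sum_\sigma\mathsf B_\sigma\otimes a_\sigma$ and $\Phi_X$ to $\sum_\sigma\mathsf B_\sigma\otimes b_\sigma$, where $a_\sigma,b_\sigma$ are vectors in Eve's space. By (2) and the definition of $e$,
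$$\sum_\sigma\|a_\sigma-b_\sigma\|^2\le2\kappa,\qquad\|a_X\|^2+\|a_Y\|^2+\|b_Z\|^2+\|b_Y\|^2=2Ye.\tag{18}$$

Let $p_\sigma=\|a_\sigma\|^2$. In the X basis the labels $X$ and $Z$ exchange roles, so put $p'=(\|b_I\|^2,\|b_Z\|^2,\|b_Y\|^2,\|b_X\|^2)$. Then
$$YH\ge\frac{G(p)+G(p')}2\ge G\Big(\frac{p+p'}2\Big),\qquad\frac{p+p'}2=Y\,(1-e-w,\;u,\;e-u,\;w),$$
where $2Yw=\|a_Z\|^2+\|b_X\|^2$ and $2Yu=\|b_Z\|^2+\|a_X\|^2$.

By (18), the vectors $(a_Z,b_X)$ and $(b_Z,a_X)$ are at distance at most $\sqrt{2\kappa}$. Hence $\sqrt w\le\sqrt u+\sqrt\delta$, which proves $H\ge\mathcal H(e,\delta)$. The second inequality in (10) follows from (17), because $w+e-u\le(\sqrt e+\sqrt\delta)^2$.

**SARG04 sifting.** Extend $|k\rangle$ to all integers, so that $|k+4\rangle=-|k\rangle$ and $\psi_{k+4}=-\psi_k$. Write the detected part of $\psi_k$ as $|k\rangle E_k+|k+2\rangle N_k$, where Eve's vectors have period 4. Comparison with the Bell expansions gives
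$$E_{0,2}=a_I\pm a_Z,\quad N_{0,2}=a_Y\pm a_X,\quad E_{1,3}=b_I\pm b_X,\quad N_{1,3}=b_Y\mp b_Z.$$

For the pair $\{k,k+1\}$, Alice may prepare $(|\bar0\rangle\psi_k+|\bar1\rangle\psi_{k+1})/\sqrt2$. Bob's conclusive outcome is equivalent to applying the filter $(|\bar0\rangle\langle k-1|+|\bar1\rangle\langle k+2|)/\sqrt2$ and then measuring the bit. The filtered state is
$$\frac12\left[|\bar0\bar0\rangle\frac{E_k-N_k}{\sqrt2}+|\bar0\bar1\rangle N_k-|\bar1\bar0\rangle N_{k+1}+|\bar1\bar1\rangle\frac{E_{k+1}+N_{k+1}}{\sqrt2}\right].$$
Its phase-error weight $p_Z+p_Y$ equals
$$\tfrac1{16}\|E_k-E_{k+1}-N_k-N_{k+1}\|^2+\tfrac18\|N_k+N_{k+1}\|^2 .$$
The cross terms cancel in the average $P_{\rm ph}$ over the four pairs. With $U=\|a_X\|^2+\|b_Z\|^2\le2Ye$, Eq. (18) gives
$$\begin{aligned}16P_{\rm ph}&=\|a_I-b_I\|^2+\|a_Z+b_Z\|^2+\|a_X+b_X\|^2+3\|a_Y+b_Y\|^2+2U\\&\le(2\sqrt U+\sqrt{2\kappa})^2+6(2Ye-U)+2U\\&\le12Ye+8\sqrt{\kappa Ye}+2\kappa .\end{aligned}$$
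Applying (17) to each pair and using concavity once more proves (12).

## Appendix D: Matching attacks

Put $s=\sqrt{2V}=1-\kappa_-$. With orthonormal vectors $v,v_0,\dots,v_3$, take the pure modes
$$\lambda_k=\sqrt s\,v+\sqrt{1-s}\,v_k.\tag{19}$$
All visibilities between different settings equal $V$.

**Complete break.** This is an unambiguous discrimination attack [23]. Eve counts the photons in each of the five modes. An $n$-photon pulse has a photon in $v_k$, and so reveals $k$, with probability $1-s^n$.

For $\eta\le1-s$ this is at least $1-(1-\eta)^n$, the probability that the honest channel transmits any photon. Eve can therefore reproduce the honest output exactly by measuring and resending. No key can be distilled from such data [24].

The same attack works if $v_k$ is drawn uniformly from $n_0$ orthonormal vectors reserved for setting $k$. Then $2V_{kk}=s^2+(1-s^2)/n_0$, which tends to $2V$. This is the example mentioned in Sec. 4.

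**Partial attacks.** Eve treats multiphoton pulses honestly. For single photons she chooses distributions $\pi^Z,\pi^X$ over the Pauli operators $(I,X,Y,Z)$ such that
$$c:=1-Y+Y\sum_\sigma\sqrt{\pi^Z_\sigma\pi^X_\sigma}\ge s.\tag{20}$$
She also chooses unit vectors with $\langle\zeta_Z|\zeta_X\rangle=s/c$. For $k$ in basis $b$, consider the map
$$|k\rangle\lambda_k\mapsto\Big[\sqrt Y\sum_\sigma\sqrt{\pi^b_\sigma}\,(\sigma|k\rangle)_B|\sigma\rangle_E+\sqrt{1-Y}\,|{\rm vac}\rangle_B|k\rangle_E\Big]\otimes\zeta_b .$$
For the source (19) it preserves all inner products, so it is an isometry. In basis $b$ the detected state is Bell-diagonal with weights $\pi^b$, and Eve holds its purification.

To prove the upper bound in (11), take a minimizer $u$ of (9). We may assume $u\le(1-e)/2$, since lowering $u$ to that value does not increase the objective. Put $w=\min\{(\sqrt u+\sqrt{\kappa_-/Y})^2,(1-e)/2\}$ and
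$$\pi^Z=(1-e-w,\;u,\;e-u,\;w),\qquad\pi^X=(1-e-w,\;w,\;e-u,\;u).$$
Then $c=1-Y(\sqrt w-\sqrt u)^2\ge s$, both error rates equal $e$, and $H=\mathcal H(e,\kappa_-/Y)$.

For the one-basis ceiling, take $\pi^Z=(\frac12,0,0,\frac12)$ and $\pi^X=(1,0,0,0)$. There are no errors, and Eve knows every Z bit. Condition (20) becomes $Y\le(2+\sqrt2)\kappa_-$. The attack on the X basis is symmetric.

**Equality at zero error.** Take instead the modes
$$\lambda_k=\sqrt{1-\kappa_+}\,v_0+i^k\sqrt{\kappa_+}\,v_1 .$$
They satisfy $|\langle\lambda_z|\lambda_x\rangle|^2=(1-\kappa_+)^2+\kappa_+^2=2V$. Put $y=\min\{\kappa_+/Y,\frac12\}$. Eve applies to the mode the filter
$$\sqrt{\frac{Y(1-y)}{1-\kappa_+}}\,|v_0\rangle\langle v_0|+\sqrt{\frac{Yy}{\kappa_+}}\,|v_1\rangle\langle v_1|,$$
whose coefficients are at most 1. It succeeds with probability $Y$.

On success she forwards the polarization qubit undisturbed and keeps $\sqrt{1-y}\,v_0+i^k\sqrt y\,v_1$. Within each basis her two states have overlap $1-2y$. Hence $H=1-h(y)=\mathcal H(0,\kappa_+/Y)$, which completes the proofs of Results 4 and 5.
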